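\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\reg}{\operatorname{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Right inverses for convolution operators]{Continuous linear right inverses for convolution operators in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

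\begin{abstract}
We characterize the convolution operators on $\E(\R^d)$ and on $\D'(\R^d)$ that have a continuous linear right inverse, in every dimension $d$. We show that the zero set of the symbol of such an operator always satisfies a Phragm\'en-Lindel\"of condition for plurisubharmonic functions. This condition is also sufficient when the symbol has finite multiplicity, and in particular for all differential-difference operators with constant coefficients and arbitrary real shifts. This extends the solution of Schwartz' right inverse problem on $\R^d$, due to Meise, Taylor and Vogt, from polynomial to transcendental symbols. When derivatives and shifts act in different variables, we prove that the answer depends only on the greatest common divisor of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}
In the early 1950s, Schwartz asked which partial differential operators $P(D)$ with constant coefficients have a continuous linear right inverse on the smooth functions or on the distributions. On $\R^d$ every non-zero $P(D)$ is surjective, so the question is whether a solution of $P(D)u=f$ can be chosen linearly and continuously in $f$. Hyperbolic operators have this property. For $d\geq 2$, Grothendieck showed that elliptic operators do not, and Vogt \cite{Vogt} proved the same for hypoelliptic ones. The problem was solved by Meise, Taylor and Vogt \cite{MTV90}. On $\R^d$, a right inverse exists if and only if $P(D)$ has fundamental solutions with large lacunas, and if and only if the algebraic variety $\{P=0\}$ satisfies a Phragm\'en-Lindel\"of condition. Conditions of this kind go back to H\"ormander \cite{H73}; see \cite{FM,MTV91,MTV98} for further developments.

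The same question arises for the convolution operator $T_\mu: f\mapsto \mu\ast f$, where $\mu\in\E'(\R^d)$. Ehrenpreis \cite{Ehrenpreis} proved that $T_\mu$ is surjective exactly when the Fourier-Laplace transform $\widehat\mu$ is slowly decreasing. For $d=1$, Meise and Vogt \cite{MV} showed that a surjective $T_\mu$ has a continuous linear right inverse on $\E(\R)$ if and only if $|\im z|=O(\log(e+|z|))$ on the zeros of $\widehat\mu$. There are also abstract splitting criteria \cite{DV}, and results for spaces of holomorphic functions \cite{MM}. As far as we know, neither criterion from \cite{MTV90} has been established for convolution operators in dimension $d\geq2$, even for differential-difference operators.

The purpose of this article is to treat all dimensions. For $z\in\C^d$ we set
$$
\ell(z)=\log(e+|z|),\qquad p(z)=|\im z|+\ell(z).
$$
An inequality $u\leq v+O(\ell)$ means that $u\leq v+N\ell$ for some $N$, which may depend on $u$. Let $V=\{z\in\C^d:\widehat\mu(z)=0\}$ and let $V_{\reg}$ be its set of regular points. We say that $V$ satisfies $(PL)$ if there is $A\geq1$ such that for every $\rho>0$ there is $B>0$ with the following property: For all plurisubharmonic functions $u$ on $V_{\reg}$,
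\begin{equation}\tag{$PL$}
u\leq |\im z|+O(\ell)\quad\mbox{and}\quad u\leq\rho p\qquad\Longrightarrow\qquad u\leq A|\im z|+B\ell .
\end{equation}
We also need a version of this condition that takes multiplicities into account. For entire functions $f$ and $g$, we write $f\equiv g$ if $(f-g)/\widehat\mu$ is entire. We say that $\widehat\mu$ satisfies $(S)$ if $\forall r>0\,\exists R>0\,\forall\rho>0\,\exists B>0$ such that, whenever
\begin{equation}\label{S-hyp}
f\equiv g,\qquad \log|f|\leq r|\im z|+O(\ell),\qquad \log|g|\leq\rho p,
\end{equation}
there is an entire function $h\equiv f$ with $\log|h|\leq R|\im z|+B\ell$. Finally, $\mu$ is said to have \emph{finite multiplicity} if there are an integer $k\geq1$ and $C>0$ such that
\begin{equation}\label{fin-mult}
\sum_{|\alpha|\leq k}|\partial^\alpha\widehat\mu(z)|\geq e^{-Cp(z)},\qquad z\in\C^d.
\end{equation}
Every non-zero differential-difference operator has this property, as do the indicator functions of convex polytopes and the usual non-local evolution operators (Example \ref{ex-mult}). Our main result is the following.

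\begin{theorem}\label{main}
Let $\mu\in\E'(\R^d)\setminus\{0\}$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $T_\mu:\E(\R^d)\to\E(\R^d)$ has a continuous linear right inverse.
\item[$(ii)$] $T_\mu:\D'(\R^d)\to\D'(\R^d)$ has a continuous linear right inverse.
\item[$(iii)$] For every $r>0$ there is $R>0$ such that, for all $|x|>R$, the equation $\mu\ast u=\delta_x$ has a solution $u\in\D'(\R^d)$ that vanishes on $\{y\in\R^d:|y|<r\}$.
\item[$(iv)$] $\widehat\mu$ is slowly decreasing and satisfies $(S)$.
\end{itemize}
They imply:
\begin{itemize}
\item[$(v)$] $V$ satisfies $(PL)$.
\end{itemize}
If $\mu$ has finite multiplicity, then all five statements are equivalent, and they imply that $(iii)$ holds with $R=C(1+r)$ for some $C>0$.
\end{theorem}

We do not know whether $(v)$ implies $(i)$ for every slowly decreasing $\widehat\mu$; see Remark \ref{rem-open}. As an application, we consider the operators
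$$
u(x,t)\mapsto\sum_{j=1}^N P_j(D_x)u(x,t-a_j),\qquad (x,t)\in\R^n\times\R^m,
$$
with distinct shifts $a_j$. We show in Theorem \ref{thm-gcd} that such an operator has a continuous linear right inverse if and only if the greatest common divisor of $P_1(D),\ldots,P_N(D)$ has one. Thus, a right inverse may exist even if all coefficients are elliptic.

The equivalence of $(i)$--$(iv)$ follows the pattern of \cite{MTV90}. The main work concerns $(v)$. For polynomials, the passage between analytic and plurisubharmonic Phragm\'en-Lindel\"of conditions \cite{H73,MTV91} uses that $V$ is algebraic, and multiplicities are removed by factoring the symbol. In our setting, $V$ has infinitely many sheets, these may come arbitrarily close to each other, and no suitable factorization is available. To prove that $(PL)$ is necessary, we use the Ohsawa-Takegoshi theorem \cite{OT} to produce a holomorphic form on $V$, and we realize this form as the \emph{residue} of a meromorphic function on $\C^d$. No lower bound for the gradient of $\widehat\mu$ is then needed. To prove sufficiency, we build plurisubharmonic functions on $V$ from divided differences over nearby sheets and apply $(PL)$ to them inductively. The use of divided differences and the final patching argument are adapted from the interpolation theory of Berenstein and Taylor \cite{BT}.

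The article is organized as follows. Section \ref{sect-prelim} collects notation and auxiliary results. The equivalence of $(i)$--$(iv)$ is shown in Section \ref{sect-lacunas}. Sections \ref{sect-nec} and \ref{sect-suff} are devoted to the necessity and the sufficiency of $(PL)$, respectively. Section \ref{sect-appl} contains the application to differential-difference operators and some examples.

\section{Preliminaries}\label{sect-prelim}
In this auxiliary section we fix the notation, recall Ehrenpreis' theorem, and solve the $\db$-equation for measure data with bounds.

We write $B_r$ for the open ball of radius $r$ about the origin of $\R^d$, and $B(z,r)$ for open balls in $\C^d$. For $\nu\in\E'(\R^d)$ we set $\widehat\nu(z)=\langle\nu,e^{-iz\cdot x}\rangle$, and $\check\nu$ denotes the reflection of $\nu$. From now on, a \emph{right inverse} is always continuous and linear. We fix $\mu\neq0$ and $s>0$ with $\supp\mu\subseteq\overline B_s$, and we put $F=\widehat\mu$. The letter $C$ stands for constants that depend only on $\mu$ and may change from line to line.

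The functions $\ell$ and $p$ are plurisubharmonic, Lipschitz continuous, and bounded below by $1$. By the Paley-Wiener-Schwartz theorem, an entire function $f$ is of the form $\widehat\nu$ with $\supp\nu\subseteq\overline B_r$ if and only if $\log|f|\leq r|\im z|+O(\ell)$. For each $\rho>0$, the set $\{\nu:\log|\widehat\nu|\leq\rho p\}$ is bounded in $\E'(\R^d)$.

The function $F$ is called \emph{slowly decreasing} if there is $C_0\geq1$ such that for every $\xi\in\R^d$ there is $\zeta\in\C^d$ with
\begin{equation}\label{slow}
|\zeta-\xi|<C_0\ell(\xi),\qquad |F(\zeta)|>e^{-C_0\ell(\xi)}.
\end{equation}

\begin{theorem}[{\cite{Ehrenpreis}, \cite[Sect.\ 16.3 and 16.5]{ALPDO}}]\label{ehrenpreis}
The operator $T_\mu$ is surjective on $\E(\R^d)$ if and only if $F$ is slowly decreasing. In that case, $\mu$ has a fundamental solution in $\D'(\R^d)$, and every $\nu\in\E'(\R^d)$ with $\widehat\nu\equiv0$ modulo $F$ belongs to $\mu\ast\E'(\R^d)$.
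\end{theorem}

If $T$ is a form with measure coefficients, $\|T\|$ denotes its total variation measure.

\begin{lemma}\label{dbar}
Let $\Phi=a|\im z|+b\ell$, with $a,b\geq0$. Let $T=\sum_jT_j\,{\rm d}\overline z_j$ be a $\db$-closed form on $\C^d$ with measure coefficients such that $\|T\|(B(z,1))\leq e^{\Phi(z)}$ for all $z$. Then, there is $w\in L^1_{\operatorname{loc}}(\C^d)$ with $\db w=T$ and
$$
\int_{B(z,1)}|w|\leq c\,e^{\Phi(z)+(d+3)\ell(z)},\qquad z\in\C^d,
$$
where $c$ depends only on $a$, $b$ and $d$.
\end{lemma}
\begin{proof}
By truncating the Newton kernel, we find an integrable function $G$ and a smooth function $\kappa$, both supported in $B(0,1)$, with $\Delta G=\delta-\kappa$. Set $w_0=4\sum_j(\partial G/\partial z_j)\ast T_j$. Since $T$ is closed, $\db w_0=T-\kappa\ast T$. As the first derivatives of $G$ are integrable, both $\int_{B(z,1)}|w_0|$ and $|\kappa\ast T(z)|$ are at most $c\,e^{\Phi(z)}$. The weight $\psi=2\Phi+2(d+1)\ell$ is plurisubharmonic. Hence, \cite[Thm.\ 4.4.2]{SCV} gives $w_1$ with $\db w_1=\kappa\ast T$ and
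$$
\int_{\C^d}|w_1|^2e^{-\psi}(1+|z|^2)^{-2}\leq\int_{\C^d}|\kappa\ast T|^2e^{-\psi}\leq c.
$$
The function $w=w_0+w_1$ has the required properties.
\end{proof}

By \cite{H67}, condition \eqref{fin-mult} means that the distributions $x^\alpha\mu$, $|\alpha|\leq k$, generate the unit ideal of the convolution algebra $\E'(\R^d)$. It is easily checked in the following cases.

\begin{example}\label{ex-mult}
$(a)$ Let $\mu=\sum_aP_a(D)\delta_a\neq0$ have finite support. Fix $a\in\supp\mu$ and a derivative $\partial^\beta\delta_a$ of maximal order in $P_a(D)\delta_a$. Choose a polynomial $q$ that agrees with $(x-a)^\beta$ to high order at $a$ and vanishes to high order at the other points of $\supp\mu$. Then, $q\mu$ is a non-zero multiple of $\delta_a$. Thus, $q(i\partial)F$ is a non-zero multiple of $e^{-ia\cdot z}$, and \eqref{fin-mult} follows.

$(b)$ If $\mu\ast\nu$ has finite multiplicity for some $\nu\in\E'(\R^d)$, then so has $\mu$, by Leibniz' rule. This applies to box splines and to indicator functions of convex polytopes with non-empty interior, since a product of directional derivatives turns these into distributions with finite support.

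$(c)$ An evolution operator $\partial_t^ku+\sum_{j<k}\nu_j\ast_x\partial_t^ju$, with arbitrary $\nu_j\in\E'(\R^{d-1})$, has finite multiplicity, because $\partial^kF/\partial z_d^k$ is a non-zero constant.
\end{example}

\section{Right inverses and lacunas}\label{sect-lacunas}
The goal of this section is to prove the first part of Theorem \ref{main}.

\begin{proposition}\label{prop-equiv}
Statements $(i)$--$(iv)$ of Theorem \ref{main} are equivalent.
\end{proposition}

We first deduce from $(S)$ that the equation can be solved on large balls with a prescribed lacuna.

\begin{lemma}\label{semiglobal}
Suppose that $F$ is slowly decreasing and satisfies $(S)$. Let $r>0$, let $R$ correspond to $r+1$ in $(S)$, and set $\Omega=\{x\in\R^d:|x|>R+s\}$. Then, for every $v\in\E'(\Omega)$ and $\rho>r$ there is $u\in\E'(\R^d)$ such that $u=0$ on $B_r$ and $\mu\ast u=v$ on $B_\rho$.
\end{lemma}
\begin{proof}
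The conclusion is invariant under reflection, so it suffices to prove it for $\check\mu$. For $\varphi\in\D(B_\rho)$ we set $q(\varphi)=\sup_{|x|\geq r}|\mu\ast\varphi(x)|$. We claim that the restrictions to $\Omega$ of the functions $\varphi$ with $q(\varphi)\leq1$ form a bounded subset of $\D'(\Omega)$.

Choose $\chi\in\D(B_{r+1})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_r$. Let $q(\varphi)\leq1$ and put $\nu_1=\chi\,(\mu\ast\varphi)$ and $\nu_2=\nu_1-\mu\ast\varphi$. Then, $|\nu_2|\leq1$ and $\supp\nu_2\subseteq\overline B_{\rho+s}$. We apply $(S)$ to $\widehat\nu_1\equiv\widehat\nu_2$. This gives a distribution $\nu_3$ with $\widehat\nu_3\equiv\widehat\nu_1$, which is supported in $\overline B_R$ and lies in a bounded subset of $\E'(\R^d)$ independent of $\varphi$. By Theorem \ref{ehrenpreis}, $\nu_1-\nu_3=\mu\ast\eta$ with $\eta\in\E'(\R^d)$, and the theorem of supports yields $\supp\eta\subseteq\overline B_{R+s}$. If $E$ is a fundamental solution of $\mu$, then
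$$
\varphi-\eta=E\ast(\nu_3-\nu_2).
$$
The right-hand side ranges over a bounded subset of $\D'(\R^d)$, while $\eta=0$ on $\Omega$. This proves the claim.

Let $K\Subset\Omega$ be a compact neighborhood of $\supp v$. By the claim, there are $m\in\N$ and $c>0$ such that $|\int\varphi\psi|\leq c\,q(\varphi)\|\psi\|_{C^m}$ for all $\varphi\in\D(B_\rho)$ and all $\psi\in C^m$ supported in the interior of $K$. Since $v$ is a finite sum of derivatives of such functions $\psi$, there are $n\in\N$ and $c'>0$ with
$$
|\langle v,\varphi\rangle|\leq c'\max_{|\alpha|\leq n}\ \sup_{r\leq|x|\leq\rho+s}|\partial^\alpha(\mu\ast\varphi)(x)|,\qquad\varphi\in\D(B_\rho).
$$
The Hahn-Banach theorem provides a distribution $u$ supported in $\{r\leq|x|\leq\rho+s\}$ such that $\langle u,\mu\ast\varphi\rangle=\langle v,\varphi\rangle$ for all $\varphi\in\D(B_\rho)$. This means that $\check\mu\ast u=v$ on $B_\rho$.
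\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-equiv}]
$(i)\Rightarrow(iv)$ Theorem \ref{ehrenpreis} shows that $F$ is slowly decreasing. By reflection, $T_{\check\mu}$ has a right inverse $J$ on $\E(\R^d)$. Set $\Pi=\operatorname{id}-JT_{\check\mu}$. Its transpose $\Pi^t\nu=\nu-\mu\ast J^t\nu$ vanishes on $\mu\ast\E'(\R^d)$. Let $r>0$. By continuity, there is $R>1$ such that $\Pi\psi=0$ on $B_{r+1}$ whenever $\psi=0$ on $B_{R-1}$. Hence, $\Pi^t$ maps distributions supported in $\overline B_r$ to distributions supported in $\overline B_{R-1}$.

Let $f=\widehat\nu_1$ and $g=\widehat\nu_2$ satisfy \eqref{S-hyp}. Then, $\nu_1-\nu_2\in\mu\ast\E'(\R^d)$, so that $\nu_3:=\Pi^t\nu_1=\Pi^t\nu_2$. The first expression shows that $\widehat\nu_3\equiv f$ and $\supp\nu_3\subseteq\overline B_{R-1}$. The second one shows that $\nu_3$ lies in an equicontinuous subset of $\E'(\R^d)$ that depends only on $\rho$. Evaluating $\nu_3$ at $\chi(x)e^{-iz\cdot x}$, where $\chi\in\D(B_R)$ equals $1$ near $\overline B_{R-1}$, we obtain the required bound for $h=\widehat\nu_3$.

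$(iv)\Rightarrow(iii)$ Let $r>0$. For $j\geq0$, let $R_j$ correspond to $r+j+1$ in $(S)$. We may assume that $R_j\geq r+j$. Let $|x|>R_0+s$ and set $v_0=\delta_x$. By Lemma \ref{semiglobal}, we can recursively choose $u_j\in\E'(\R^d)$, vanishing on $B_{r+j}$, such that $v_{j+1}=v_j-\mu\ast u_j$ vanishes on $B_{R_{j+1}+s+1}$. The locally finite sum $u=\sum_ju_j$ vanishes on $B_r$ and satisfies $\mu\ast u=\delta_x$. Thus, $(iii)$ holds with $R=R_0+s$.

$(iii)\Rightarrow(i),(ii)$ Let $(\chi_j)_j$ be a smooth partition of unity on $\R^d$ with $\supp\chi_j\subset x_j+B_1$ and $|x_j|\to\infty$. After translation, $(iii)$ gives fundamental solutions $E_j$ of $\mu$ and numbers $r_j\geq0$, with $r_j\to\infty$, such that $E_j=0$ on $-x_j+B_{r_j}$. Then, $E_j\ast(\chi_jf)$ vanishes on $B_{r_j-1}$ for all $f$ and all large $j$. Therefore, $f\mapsto\sum_jE_j\ast(\chi_jf)$ is a right inverse both on $\E(\R^d)$ and on $\D'(\R^d)$.

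$(ii)\Rightarrow(iii)$ Let $J$ be a right inverse on $\D'(\R^d)$. Its transpose is continuous on $\D(\R^d)$. By Grothendieck's factorization theorem, it maps the test functions supported in $\overline B_r$ to test functions supported in some $\overline B_R$. Hence, $J\delta_x=0$ on $B_r$ for $|x|>R$.
\end{proof}

\section{Necessity of the Phragm\'en-Lindel\"of condition}\label{sect-nec}
In this section we prove the implication $(iv)\Rightarrow(v)$. No assumption on multiplicities is made.

\begin{proposition}\label{prop-nec}
If $F$ is slowly decreasing and satisfies $(S)$, then $V$ satisfies $(PL)$.
\end{proposition}

The proof rests on two lemmas. The first one provides a contour along which residues can be estimated.

\begin{lemma}\label{contour}
Let $F$ be slowly decreasing and let $z_0\in V_{\reg}$. There is a complex line $L$ through $z_0$ that meets $V$ only at regular points and transversally, and there is a circle $\gamma\subset L$ of radius at most $Cp(z_0)$, surrounding $z_0$, on which $|F|\geq e^{-Cp(z_0)}$.
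\end{lemma}
\begin{proof}
Set $p_0=p(z_0)$. By \eqref{slow} with $\xi=\operatorname{Re}z_0$, the open set of all $\zeta$ with $|\zeta-z_0|<C_0p_0$ and $|F(\zeta)|>e^{-C_0p_0}$ is non-empty. Almost every line through $z_0$ meets $V$ in the required way. This is trivial for $d=1$. For $d\geq2$, it follows from Sard's theorem for the central projection $V_{\reg}\setminus\{z_0\}\to\mathbb P^{d-1}$, because the singular set of $V$ has dimension at most $d-2$ and the directions tangent to $V$ at $z_0$ form a hyperplane. We can therefore choose $L$ through one of the above points $\zeta$.

On the disc in $L$ with center $\zeta$ and radius $4eC_0p_0$ we have $\log|F/F(\zeta)|\leq Cp_0$. The minimum modulus theorem \cite[Chap.\ I, Thm.\ 11]{Levin} then gives $\log|F/F(\zeta)|\geq-Cp_0$ on the concentric disc of radius $2C_0p_0$, outside a family of discs whose radii add up to at most $C_0p_0/4$. Some circle with center $\zeta$ and radius between $C_0p_0$ and $2C_0p_0$ avoids these discs.
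\end{proof}

Next, we recall the Ohsawa-Takegoshi theorem in its original form \cite{OT}. Let $M$ be a Stein manifold, let $\psi$ be plurisubharmonic on $M$, and let $\sigma$ be holomorphic on $M$ with ${\rm d}\sigma\neq0$ on $Y=\{\sigma=0\}$. Then, for every holomorphic form $\alpha$ of top degree on $Y$ for which the right-hand side below is finite, there is a holomorphic form $\beta$ of top degree on $M$ such that $\beta=\alpha\wedge{\rm d}\sigma$ along $Y$ and
$$
\left|\int_Me^{-\psi}(1+|\sigma|^2)^{-2}\beta\wedge\overline\beta\right|\leq c\left|\int_Ye^{-\psi}\alpha\wedge\overline\alpha\right|,
$$
where $c$ is an absolute constant.

Given $z_0$ and $L$ as in Lemma \ref{contour}, we choose unitary coordinates $(x,y)\in\C^{d-1}\times\C$ centered at $z_0$ in which $L=\{x=0\}$. The weights $|\im z|$, $\ell$ and $p$ still refer to the original coordinates. Near each point of $L\cap V$, the set $V$ is the graph of a holomorphic function $y=y(x)$.

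\begin{lemma}\label{residue}
Let $u$ be plurisubharmonic on $V_{\reg}$, with $u(z_0)>-\infty$, and assume that $u$ is bounded above on bounded sets. There is a $\db$-closed $(0,1)$-form $T$ on $\C^d$, with measure coefficients supported in $V$, that has the following properties:
\begin{itemize}
\item[$(a)$] $\|T\|(B(z,1))\leq C\sup_{V_{\reg}\cap B(z,1)}e^{u+3d\ell}$ for all $z\in\C^d$.
\item[$(b)$] Near each point of $L\cap V$ one has $T=\db\big(\varphi(x)/(y-y(x))\big)$, with $\varphi$ holomorphic. At the point $z_0$ one has $\varphi(0)=e^{u(z_0)-2d\ell(z_0)}$, while $\varphi(0)=0$ at all other points of $L\cap V$.
\end{itemize}
\end{lemma}
\begin{proof}
For $d=1$ we take a suitable point mass at $z_0$, so let $d\geq2$. Let $H$ be an entire function that generates the ideal sheaf of $V$, and set
$$
X=\{H=0,\ \partial H/\partial y\neq0\}\subseteq V_{\reg}.
$$
This is a Stein manifold containing $L\cap V$, and $x:X\to\C^{d-1}$ is locally biholomorphic. Define $\varphi$ on the discrete set $L\cap V=X\cap\{x=0\}$ by the values prescribed in $(b)$. We extend it successively to the Stein manifolds $X\cap\{x_{j+1}=\cdots=x_{d-1}=0\}$, $j=1,\ldots,d-1$. At each step we apply the Ohsawa-Takegoshi theorem, with $\psi=2u$ and $\sigma=x_j$, on the component that contains $z_0$, and we extend by zero on the other components. We obtain a holomorphic function $\varphi$ on $X$ with
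$$
\int_X|\varphi|^2e^{-2u}\prod_{j=1}^{d-1}(1+|x_j|^2)^{-2}\,{\rm d}\lambda(x)\leq Ce^{-4d\ell(z_0)},
$$
where ${\rm d}\lambda(x)$ is the pullback of the Lebesgue measure. Since $1+|x_j|^2\leq e^{2\ell(z)+2\ell(z_0)}$, the form $\alpha=\varphi\,{\rm d}x_1\wedge\cdots\wedge{\rm d}x_{d-1}$ satisfies
$$
\|\alpha\|_{L^2(X\cap B(z,1))}\leq C\sup_{V_{\reg}\cap B(z,1)}e^{u+2d\ell}.
$$
Here $X$ carries the metric induced by $\C^d$; recall that the $L^2$-norm of a holomorphic form of top degree does not depend on the metric. As $F$ is of exponential type, Jensen's formula shows that the area of $V\cap B(0,t)$ is at most $C(1+t)^{2d-1}$. By the Cauchy-Schwarz inequality, the $(d,1)$-current $\alpha\wedge[X]$ on $\C^d$ has measure coefficients that satisfy the bound in $(a)$.

This current is $\db$-closed. Indeed, the closure $\overline X$ is a union of irreducible components of $V$, and $\overline X\setminus X$ is a nowhere dense analytic subset of it. On a resolution of the singularities of $\overline X$, the pullback of $\alpha$ is locally square integrable and holomorphic outside a nowhere dense analytic set. It is therefore holomorphic everywhere, and $\alpha\wedge[X]$ is its direct image under a proper holomorphic mapping.

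Near a point of $X$, the Cauchy formula gives
$$
\db\left(\frac{\varphi(x)}{y-y(x)}\right)\wedge{\rm d}x\wedge{\rm d}y=c_d\,\alpha\wedge[X],
$$
where ${\rm d}x={\rm d}x_1\wedge\cdots\wedge{\rm d}x_{d-1}$ and $c_d\neq0$ depends only on $d$. It remains to define $T$ by $T\wedge{\rm d}x\wedge{\rm d}y=c_d\,\alpha\wedge[X]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-nec}]
Let $R$ correspond to $r=1+s$ in $(S)$. Let $\rho>0$ and let $u$ satisfy the hypotheses of $(PL)$. Fix $z_0\in V_{\reg}$ with $u(z_0)>-\infty$, and choose $L$, $\gamma$ and $T$ as in Lemmas \ref{contour} and \ref{residue}. We apply Lemma \ref{dbar} twice, once for each of the two bounds on $u$. This gives solutions $w_1$ and $w_2$ of $\db w=T$ with
$$
\log\int_{B(z,1)}|w_1|\leq|\im z|+O(\ell),\qquad\log\int_{B(z,1)}|w_2|\leq\rho'p,
$$
where $\rho'$ depends only on $\mu$ and $\rho$.

Since $T$ has measure coefficients supported in $V$, we have $FT=0$. Hence, $f=Fw_1$ and $g=Fw_2$ are entire. Moreover, $w_1-w_2$ is entire, so that $f\equiv g$. By the mean value inequality, $f$ and $g$ satisfy \eqref{S-hyp} with $r=1+s$ and with $\rho'+C$ in place of $\rho$. Thus, there is $h\equiv f$ with $\log|h|\leq R|\im z|+B\ell$, where $B$ is independent of $u$ and $z_0$.

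The meromorphic function $h/F$ differs from $w_1$ by an entire function. Lemma \ref{residue}$(b)$ and the residue theorem on $L$ give
$$
e^{u(z_0)-2d\ell(z_0)}=\frac1{2\pi i}\int_\gamma\frac hF\,{\rm d}y .
$$
On $\gamma$ we have $|\im z|\leq Cp(z_0)$ and $\ell(z)\leq C\ell(z_0)$. In view of Lemma \ref{contour}, we conclude that
$$
u(z_0)\leq C(1+R)p(z_0)+CB\ell(z_0).
$$
This is $(PL)$ with $A=C(1+R)$, which does not depend on $\rho$.
\end{proof}

\section{Sufficiency of the Phragm\'en-Lindel\"of condition}\label{sect-suff}
We now turn to the converse and complete the proof of Theorem \ref{main}. Throughout this section, $\mu$ satisfies \eqref{fin-mult}.

\begin{proposition}\label{prop-suff}
The function $F$ is slowly decreasing. If $V$ satisfies $(PL)$ with constant $A$, then $F$ satisfies $(S)$ with $R=A^kr+C$.
\end{proposition}

\subsection{Local estimates}
Pick a point of $V_{\reg}$ on each irreducible component of $V$. The unit vectors that are tangent to $V$ at none of these countably many points are dense in the unit sphere of $\C^d$. We fix a finite set $\Theta$ of such vectors on which no non-zero homogeneous polynomial of degree at most $k$ vanishes identically. Then, \eqref{fin-mult} yields
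\begin{equation}\label{directional}
\max_{\theta\in\Theta}\max_{n\leq k}|\partial_\theta^nF(z)|\geq e^{-Cp(z)},\qquad z\in\C^d,
\end{equation}
where $\partial_\theta$ is the complex derivative in the direction $\theta$. For $\theta\in\Theta$, let $V_\theta$ be the set of all $z\in V$ for which $t\mapsto F(z+t\theta)$ is not identically zero. By the choice of $\Theta$, the set $V\setminus V_\theta$ is a nowhere dense analytic subset of $V$.

\begin{lemma}\label{rouche}
There is $C_1\geq1$ with the following property. Let $z\in\C^d$ and $0<\varepsilon\leq1$, and set $\sigma=(\varepsilon e^{-p(z)})^{C_1}$. Then, there are $\theta\in\Theta$ and $0<\tau<\varepsilon$ such that, for every $w\in B(z,\sigma)$, the function $t\mapsto F(w+t\theta)$ has at most $k$ zeros in $|t|<\tau$, counted with multiplicity, and has modulus at least $\sigma$ on $|t|=\tau$. In particular, for all holomorphic functions $q$ on $B(z,\varepsilon)$,
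\begin{equation}\label{division}
|q(z)|\leq(e^{p(z)}/\varepsilon)^{C_1}\sup_{B(z,\varepsilon)}|Fq|.
\end{equation}
\end{lemma}
\begin{proof}
Let $K=e^{Cp(z)}$ with $C$ large. Then, $|F|\leq K$ and $|\nabla F|\leq K$ on $B(z,2)$. By \eqref{directional}, there is $\theta\in\Theta$ such that the coefficients of $F(z+t\theta)=\sum_na_nt^n$ satisfy $|a_n|\leq K$ for all $n$ and $\max_{n\leq k}|a_n|\geq1/K$.

Set $\tau_i=\varepsilon K^{-2}8^{-i}$, $i=1,\ldots,2k+3$, and let $n_i$ be the smallest index that maximizes $|a_n|\tau_i^n$. Since $K\tau_i^{k+1}<\tau_i^k/K$, we have $n_i\leq k$. The sequence $(n_i)_i$ is non-increasing, so it takes some value $\nu$ at three consecutive indices. Let $\tau$ be the middle one of the corresponding radii, and put $m=|a_\nu|\tau^\nu\geq\tau^k/K$. Maximality at $8\tau$ and $\tau/8$ gives $|a_n|\tau^n\leq8^{-|n-\nu|}m$ for all $n$. Therefore,
$$
|F(w+t\theta)-a_\nu t^\nu|\leq\frac{3m}7,\qquad|t|=\tau,\quad|w-z|\leq\frac m{7K}.
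$$
For $C_1$ large we have $\sigma\leq m/(7K)$, and the first assertion follows from Rouch\'e's theorem. Inequality \eqref{division} follows from the maximum principle for $t\mapsto q(z+t\theta)$ on $|t|\leq\tau$.
\end{proof}

\subsection{Divided differences}
Fix $\theta\in\Theta$. For an entire function $f$, we denote by $f_z[t_1,\ldots,t_j]$ the divided difference of $t\mapsto f(z+t\theta)$, that is,
\begin{equation}\label{divdiff}
f_z[t_1,\ldots,t_j]=\frac1{2\pi i}\oint\frac{f(z+t\theta)}{(t-t_1)\cdots(t-t_j)}\,{\rm d}t,
\end{equation}
where the contour surrounds all the nodes. This is an entire function of $(z,t_1,\ldots,t_j)$, and it is symmetric in the nodes. If $t_a\neq t_b$, it equals the difference of the two divided differences obtained by omitting $t_a$ and $t_b$, respectively, divided by $t_b-t_a$.

A \emph{$j$-cluster} at $z\in V_\theta$ is a tuple $(t_1,\ldots,t_j)$ of diameter at most $2$ such that $t_1=0$ and $(t-t_1)\cdots(t-t_j)$ divides $F(z+t\theta)$. There are only finitely many of them. We write $D_j(z)$ for the maximum of $|f_z[t_1,\ldots,t_j]|$ over all $j$-clusters at $z$, with $D_j(z)=0$ if there are none. The next lemma is the key step.

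\begin{lemma}\label{clusters}
Let $V$ satisfy $(PL)$ with constant $A$. For all $r,\rho>0$ and $j\geq1$ there is $b_j>0$ such that, for all $f$ and $g$ satisfying \eqref{S-hyp},
$$
\log D_j\leq A^jr|\im z|+b_j\ell\qquad\mbox{on }V_\theta .
$$
\end{lemma}
\begin{proof}
Since $f\equiv g$, the two functions have the same divided differences over every cluster. Formula \eqref{divdiff}, with the contour $|t|=3$, therefore gives
\begin{equation}\label{apriori}
\log D_j\leq r|\im z|+O(\ell),\qquad\log D_j\leq\rho'p,
\end{equation}
where $\rho'$ depends only on $\rho$. For $j=1$ we have $D_1=|f|$, and the assertion follows from $(PL)$ applied to $r^{-1}\log|f|$, together with the density of $V_{\reg}$ in $V$.

Let $j\geq2$ and assume that the assertion holds for $j-1$. Consider a $j$-cluster at $z$ with $|t_a-t_b|\geq1/2$ for some $a,b$. If we omit $t_a$ or $t_b$ and translate one of the remaining nodes to $0$, we obtain a $(j-1)$-cluster at a point of $V_\theta$ within distance $2$ of $z$. By the recursion for divided differences,
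\begin{equation}\label{wide}
|f_z[t_1,\ldots,t_j]|\leq e^{M(z)},\qquad M=A^{j-1}r|\im z|+b\ell,
\end{equation}
for all $j$-clusters of diameter at least $1/2$. Here $b>0$ is independent of $f$ and $g$.

We claim that $u=\max\{\log D_j,M\}$ is, locally on $V_\theta$, the restriction of a continuous plurisubharmonic function. Let $z_\ast\in V_\theta$ and choose $\tau\in(1/2,1)$ such that $F(z_\ast+t\theta)\neq0$ for $|t|=\tau$. For $z$ in a small ball $U$ about $z_\ast$, the zeros of $F(z+t\theta)$ in $|t|<\tau$ are the roots of a monic polynomial $W(z,t)$ of fixed degree $n$ whose coefficients are holomorphic in $z$. Every cluster of diameter less than $1/2$ lies in $|t|<\tau$. By \eqref{wide}, only clusters in this disc matter in the definition of $u$ on $U\cap V$. In particular, $u=M$ there if $n<j$.

If $n\geq j$, let $s_1,\ldots,s_{n-1}$ be the roots of the monic polynomial $(W(z,t)-W(z,0))/t$, and consider the numbers
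$$
f_z[0,s_{i_1},\ldots,s_{i_{j-1}}],\qquad i_1<\cdots<i_{j-1}.
$$
By symmetry, they are the roots of a monic polynomial whose coefficients are holomorphic on $U$. Their largest modulus $\Lambda(z)$ is thus continuous, and $\log\Lambda$ is plurisubharmonic on $U$. For $z\in U\cap V$ we have $W(z,0)=0$, and these numbers are precisely the divided differences over the $j$-clusters contained in $|t|<\tau$. Hence, $u=\max\{\log\Lambda,M\}$ on $U\cap V$, which proves the claim.

By \eqref{apriori}, we have $u\leq A^{j-1}r|\im z|+O(\ell)$ and $u\leq\rho''p$, with $\rho''$ independent of $f$ and $g$. In particular, $u$ is locally bounded above near the analytic set $V_{\reg}\setminus V_\theta$. It thus extends to a plurisubharmonic function on $V_{\reg}$ with the same bounds. Applying $(PL)$ to $u/(A^{j-1}r)$, we get $u\leq A^jr|\im z|+b_j\ell$ on $V_{\reg}$. By continuity, this inequality holds on all of $V_\theta$.
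\end{proof}

\subsection{From local to global representatives}
We can now construct the function $h$ required in $(S)$.

\begin{proof}[Proof of Proposition \ref{prop-suff}]
Lemma \ref{rouche}, with $z\in\R^d$ and $\varepsilon=1$, shows that $F$ is slowly decreasing. Let $f$ and $g$ satisfy \eqref{S-hyp}. In what follows, $b$, $B$ and $c$ may depend on $\mu$, $r$ and $\rho$, but not on $f$ and $g$. By Lemma \ref{clusters}, we have $D_j\leq e^M$ on $V_\theta$ for all $\theta\in\Theta$ and $j\leq k$, where now $M=A^kr|\im z|+b\ell$.

Let $a\in\C^d$ and set $\sigma(a)=e^{-C_1p(a)}$. Choose $\theta$ and $\tau$ as in Lemma \ref{rouche}, with $z=a$ and $\varepsilon=1$. For $w\in B(a,\sigma(a))$, let $t_1,\ldots,t_\nu$, $\nu\leq k$, be the zeros of $F(w+t\theta)$ in $|t|<\tau$, and put $W(w,t)=\prod_i(t-t_i)$. Then, $W(w,0)$ is holomorphic and differs from $F(w)$ by a zero-free holomorphic factor. Newton's interpolation formula at $t=0$ reads
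$$
g_a(w):=f(w)-W(w,0)f_w[t_1,\ldots,t_\nu,0]=\sum_{j=1}^\nu f_w[t_1,\ldots,t_j]\prod_{i<j}(-t_i).
$$
The first expression shows that $g_a$ and $(g_a-f)/F$ are holomorphic on $B(a,\sigma(a))$. The second one shows that $|g_a|\leq c\,e^M$ there, because $(0,t_2-t_1,\ldots,t_j-t_1)$ is a $j$-cluster at $w+t_1\theta\in V_\theta$.

The ratio $\sigma(a)/\sigma(a')$ is bounded for $|a-a'|\leq1$. Hence, by \cite[Thm.\ 1.4.10]{ALPDO}, there are points $a_i$ and a locally finite smooth partition of unity $(\chi_i)_i$ on $\C^d$ with
$$
\supp\chi_i\subset B(a_i,\sigma(a_i)/2),\qquad\sum_i|\nabla\chi_i|\leq C/\sigma .
$$
The function $q=\sum_i\chi_i(g_{a_i}-f)/F$ is smooth. At a point $z\in\supp\chi_l$ we have
$$
\db q=\sum_i\frac{g_{a_i}-g_{a_l}}F\,\db\chi_i .
$$
Each quotient that contributes to this sum is holomorphic on $B(z,\sigma(z)/C)$. By \eqref{division}, we obtain $|\db q|\leq c\,e^{M+Cp}$. Lemma \ref{dbar} gives a function $v$ with $\db v=\db q$ and $\int_{B(z,1)}|v|\leq c\,e^{M(z)+Cp(z)}$. Then, $q-v$ is entire, and
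$$
h=f+F(q-v)=\sum_i\chi_ig_{a_i}-Fv
$$
satisfies $h\equiv f$. The mean value inequality yields $\log|h|\leq(A^kr+C)|\im z|+B\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{prop-equiv}, \ref{prop-nec} and \ref{prop-suff}. If $\mu$ has finite multiplicity and $(v)$ holds, the proof of $(iv)\Rightarrow(iii)$ gives $(iii)$ with $R=A^k(r+1)+C+s$.
\end{proof}

\begin{remark}\label{rem-open}
Each step of the induction in Lemma \ref{clusters} costs a factor $A$. Our argument therefore does not decide whether $(PL)$ is sufficient for slowly decreasing symbols that violate \eqref{fin-mult}; for these, the criteria that we obtain are $(iii)$ and $(iv)$. When $d=1$, the set $V$ is discrete and $(PL)$ just says that $|\im z|=O(\ell(z))$ on $V$. In that case the answer is affirmative by \cite{MV}.
\end{remark}

\section{Differential-difference operators}\label{sect-appl}
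By Example \ref{ex-mult}$(a)$, all five statements of Theorem \ref{main} are equivalent for differential-difference operators. In this final section, we make the criterion explicit when derivatives and shifts act in different variables. We shall use the following observation: $T_{\mu\ast\nu}=T_\mu T_\nu=T_\nu T_\mu$ has a right inverse if and only if both $T_\mu$ and $T_\nu$ have one.

\begin{theorem}\label{thm-gcd}
Let $a_1,\ldots,a_N\in\R^m$ be distinct, let $P_1,\ldots,P_N$ be non-zero polynomials in $n$ variables, and let $P$ be their greatest common divisor. Set
$$
T_\mu u(x,t)=\sum_{j=1}^NP_j(D_x)u(x,t-a_j),\qquad(x,t)\in\R^n\times\R^m.
$$
Then, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $T_\mu$ has a right inverse on $\E(\R^{n+m})$ or, equivalently, on $\D'(\R^{n+m})$.
\item[$(ii)$] The zero set of $\widehat\mu$ satisfies $(PL)$.
\item[$(iii)$] $P(D)$ has a right inverse on $\E(\R^n)$.
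\end{itemize}
\end{theorem}
\begin{proof}
We already know that $(i)\Leftrightarrow(ii)$. Next, $P(D)$ has a right inverse on $\R^n$ if and only if $P(D_x)$ has one on $\R^{n+m}$. Indeed, a right inverse $J$ on $\E(\R^{n+m})$ gives the right inverse $f\mapsto J(f\otimes1)(\,\cdot\,,0)$ on $\E(\R^n)$, and the converse follows from Theorem \ref{main}$(iii)$ by taking tensor products with point masses in $t$. By the observation above, it remains to show that $T_\mu$ has a right inverse when $P=1$.

We verify Theorem \ref{main}$(iii)$. Let $r>0$ and set $L=r+\max_j|a_j|$. Call a distribution \emph{admissible} if it equals $\mu\ast u$ for some $u\in\D'(\R^{n+m})$ that vanishes on $B_r$. It suffices to prove that $\delta_{x_0}\otimes\delta_{t_0}$ is admissible if $|t_0|>L$ or $|x_0|>r+1$.

\emph{Step 1: If $v\in\D'(\R^n)$ and $|t_0|>L$, then $v\otimes\delta_{t_0}$ is admissible.} Choose a unit vector $\omega\in\R^m$ such that $\omega\cdot t_0>L$ and the numbers $\omega\cdot a_j$ are distinct. Let $\omega\cdot a_l$ be the smallest of them, and solve $P_l(D)w=v$ in $\D'(\R^n)$. Then,
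$$
v\otimes\delta_{t_0}-\mu\ast(w\otimes\delta_{t_0-a_l})=-\sum_{j\neq l}P_j(D)w\otimes\delta_{t_0+a_j-a_l}.
$$
On the supports of the terms on the right, $\omega\cdot t$ exceeds $\omega\cdot t_0$ by at least a fixed positive amount. Repeating the construction for these terms, with the same $\omega$, we obtain a solution as a locally finite sum supported in $\{\omega\cdot t>r\}$.

\emph{Step 2: An algebraic reduction.} Let $\mathcal R$ be the ring of finite sums $\sum_tQ_t\tau_t$, where $t\in\R^m$, the $Q_t$ are polynomials in $n$ variables, and $\tau_t\tau_{t'}=\tau_{t+t'}$. Let $\mathcal R_L$ consist of the sums that involve only $|t|>L$. Set $\mathfrak m=\sum_jP_j\tau_{a_j}$ and
$$
\mathcal M=\mathcal R/(\mathfrak m\mathcal R+\mathcal R_L),
$$
which is a module over the polynomial ring. We claim that a power of each $P_j$ annihilates $\mathcal M$. After renumbering, we may assume that $\omega\cdot a_1<\cdots<\omega\cdot a_N$ for some unit vector $\omega$. In $\mathcal M/(P_1,\ldots,P_{j-1})\mathcal M$ we have
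$$
P_j\tau_t=-\sum_{i>j}P_i\tau_{t+a_i-a_j},\qquad t\in\R^m.
$$
For $K$ large, iterating this relation $K$ times increases $\omega\cdot t$ by more than $2L$. Since $\mathcal M$ is generated by the $\tau_t$ with $|t|\leq L$, it follows that $P_j^K\mathcal M\subseteq(P_1,\ldots,P_{j-1})\mathcal M$. The claim follows by induction on $j$. As $P=1$, we conclude that $\mathcal M$ is annihilated by two non-zero coprime polynomials: a power $q_1$ of $P_1$, and a generic linear combination $q_2$ of high powers of $P_1,\ldots,P_N$.

\emph{Step 3: If $|x_0|>r+1$, then $\delta_{x_0}\otimes\delta_{t_0}$ is admissible.} Choose $w\in\D'(\R^n)$ with $q_1(D)w=\delta_{x_0}$, and consider the system
$$
q_1(D)\psi=0,\qquad q_2(D)\psi=w\qquad\mbox{on }\{|x|<r+1\}.
$$
Since $q_1$ and $q_2$ are coprime, its only compatibility condition is $q_1(D)w=0$, which holds on this ball. By the Ehrenpreis-Malgrange-Palamodov theorem \cite{Palamodov}, compatible systems with constant coefficients have distribution solutions on convex open sets. Let $\psi$ be a solution, and let $\chi$ be a test function on $\{|x|<r+1\}$ that equals $1$ for $|x|<r$. Then, $v_1=w-q_2(D)(\chi\psi)$ and $v_2=q_1(D)(\chi\psi)$ vanish for $|x|<r$, and
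$$
q_1(D)v_1+q_2(D)v_2=\delta_{x_0}.
$$
For $\mathfrak b=\sum_tQ_t\tau_t\in\mathcal R$, write $\mathfrak b[v]=\sum_tQ_t(D)v\otimes\delta_t$. By Step 2, we have $q_i\tau_{t_0}=\mathfrak m\mathfrak b_i+\mathfrak c_i$ with $\mathfrak b_i\in\mathcal R$ and $\mathfrak c_i\in\mathcal R_L$. Hence,
$$
\delta_{x_0}\otimes\delta_{t_0}=\mu\ast(\mathfrak b_1[v_1]+\mathfrak b_2[v_2])+\mathfrak c_1[v_1]+\mathfrak c_2[v_2].
$$
The first term is admissible because $\mathfrak b_i[v_i]$ vanishes for $|x|<r$, and the other two are admissible by Step 1.
\end{proof}

\begin{example}
Taking the $P_j$ constant, we see that these difference operators always have a right inverse, whatever the shifts. The operator
$$
u\mapsto(\partial_{x_1}+i\partial_{x_2})u(x,t)+(\partial_{x_1}-i\partial_{x_2})u(x,t-1)
$$
on $\R^2\times\R$ also has a right inverse, although neither of its two terms does.
\end{example}

\begin{example}
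The separation of the variables in Theorem \ref{thm-gcd} is essential. Let $d\geq2$ and $a\in\R^d\setminus\{0\}$. The operator $u\mapsto\Delta u-u(\,\cdot\,-a)$ has coprime coefficients, but no right inverse. To see this, take $r>|a|$ and $x=Ka$, with $K\in\N$ large, and suppose that $u$ is as in Theorem \ref{main}$(iii)$. Set $U_j=ja+B_r$. If $u=0$ on $U_j$, then $\Delta u=\delta_x$ on $U_{j+1}$. Since the two balls overlap, unique continuation gives $u=0$ on $U_{j+1}\setminus\{x\}$. On the first ball that contains $x$, we thus obtain a solution of $\Delta u=\delta_x$ supported at $x$, which is absurd.
\end{example}

\begin{example}
Let $d\geq2$ and let $\mu$ be rotation invariant and not a multiple of $\delta$. Then, $\widehat\mu(z)=G(z_1^2+\cdots+z_d^2)$, where $G$ is a non-constant entire function of order at most $1/2$. Such a function has a zero $\lambda$, so that $\mu=(\Delta+\lambda)\nu$ for some $\nu\in\E'(\R^d)$. Since $\Delta+\lambda$ has no right inverse, neither has $T_\mu$. This applies in particular to the averages over spheres and balls of a fixed radius.
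\end{example}

\end{document}
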